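# A short proof of the matrix Li-Yau-Hamilton estimate for Kähler-Ricci flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the matrix Li-Yau-Hamilton estimate of Chow and Ni for the forward conjugate heat equation, on any complete Kähler-Ricci flow with bounded nonnegative bisectional curvature. One cut-off argument covers compact and noncompact manifolds, and it needs no growth estimate for the solution. Cao's Harnack inequality, which the earlier proofs quote, is derived from the product rule and the scalar maximum principle.

## §0 Introduction

The gradient estimate of Li and Yau [LY] bounds $\Delta\log u$ from below for every positive solution $u$ of the heat equation, provided that the Ricci curvature is nonnegative. Hamilton [H] bounded the whole Hessian under stronger hypotheses. Cao and Ni [CN] bounded the complex Hessian on Kähler manifolds with nonnegative bisectional curvature. Guided by Chow's interpolation on surfaces [Ch], Ni [N] found the corresponding inequality for evolving metrics. If $\partial_tg=-\epsilon\,\mathrm{Ric}$ has bounded nonnegative bisectional curvature and $u>0$ solves $(\partial_t-\Delta)u=\epsilon\mathcal Ru$, then
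$$
(\log u)_{\alpha\bar\beta}+\epsilon R_{\alpha\bar\beta}+\frac1t\,g_{\alpha\bar\beta}\ge0. \tag{0.1}
$$
This is Theorem 1.2 of [N], where it is attributed jointly to Chow and Ni. The case $\epsilon=1$ is Theorem 1.1 there.

The proof in [N] computes the evolution of the left side of (0.1), and then relies on two substantial inputs. The first is Cao's matrix Harnack inequality [C], itself the outcome of a long tensor calculation. The second, for noncompact $M$, is a chain of results: Guenther's Harnack inequality [G], weighted integral bounds for $u$ and its derivatives, a perturbation argument, and the noncompact tensor maximum principle of Ni and Tam [NT]. Later work on estimates of this kind [LZ], [LLR] streamlines the computation, but still quotes curvature Harnack inequalities and still begins the noncompact case with growth estimates for $u$. We quote neither input.

The second input is replaced by a pointwise argument. We add $\delta\,\partial_t\log u$, and a multiple of $1/t$, to the least eigenvalue in (0.1). Where the sum is negative, the eigenvalue controls $|\nabla\log u|^2$, so an ordinary cut-off function can be used. This is a matrix form of Li and Yau's device of taking their parameter $\alpha>1$. A gradient term is also added to the Hessian in the upper bounds of [HZ], and the least eigenvalue is used in [LZ].

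For the first input we work on the cotangent bundle. There the flow is a quadratic equation in the complex Hessian of the dual norm, and Cao's inequality is plurisubharmonicity in space and logarithmic time. This point of view is due to [O], where no curvature bound is available and positivity is proved by means of holomorphic discs, a viscosity inequality and extremal ellipsoids. What we add is Lemma 2.2: *the Levi form of a solution solves an equation of the same kind*. For bounded curvature this reduces Cao's inequality to the scalar maximum principle, without any evolution equation for curvature. The positivity used in that step is a form of Mok's second variation argument [M]; compare Wilking [W]. For other space-time interpretations of Harnack inequalities see [CC], [HT], and for positivity in families of flows see [Be].

In Section 1 we state the theorem and deduce it from Cao's inequality. Section 2, which uses only the setting of Section 1, proves that inequality.

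## §1 The matrix Li-Yau-Hamilton inequality

Let $M$ have complex dimension $m$. We write $\Delta=g^{\alpha\bar\beta}\partial_\alpha\partial_{\bar\beta}$, $|\nabla f|^2=g^{\alpha\bar\beta}f_\alpha f_{\bar\beta}$ and $\mathcal R=g^{\alpha\bar\beta}R_{\alpha\bar\beta}$. At the center of holomorphic normal coordinates, $R_{\alpha\bar\beta\gamma\bar\delta}=-\partial_\gamma\partial_{\bar\delta}g_{\alpha\bar\beta}$. For $\epsilon\ge0$ consider
$$
\partial_tg_{\alpha\bar\beta}=-\epsilon R_{\alpha\bar\beta},\qquad(\partial_t-\Delta)u=\epsilon\mathcal Ru. \tag{1.1}
$$

**Theorem 1.1** (Chow-Ni). *Let $(g,u)$ solve (1.1) for $0<t<T_0$, with $u>0$. Suppose that the Kähler metrics $g(t)$ are complete, and that their bisectional curvature is nonnegative and is bounded on each compact time interval. Then, for every $(1,0)$ vector field $V$,*
$$
u_{\alpha\bar\beta}+\frac ut g_{\alpha\bar\beta}+\epsilon uR_{\alpha\bar\beta}+u_\alpha V_{\bar\beta}+u_{\bar\beta}V_\alpha+uV_\alpha V_{\bar\beta}\ge0. \tag{1.2}
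$$

Put
$$
f=\log u,\qquad S_{\alpha\bar\beta}=\epsilon R_{\alpha\bar\beta}+\frac1tg_{\alpha\bar\beta},\qquad Z_{\alpha\bar\beta}=f_{\alpha\bar\beta}+S_{\alpha\bar\beta}.
$$
The left side of (1.2) equals $uZ_{\alpha\bar\beta}+u(V_\alpha+f_\alpha)(V_{\bar\beta}+f_{\bar\beta})$. So we must show that the least eigenvalue $\lambda$ of $Z$ with respect to $g$ is nonnegative.

We use three standard facts.

* **(a)** If a complete Ricci flow has bounded curvature on $[a,b]$, then each $\nabla^k\mathrm{Rm}$ is bounded on $[a',b]$ for $a'>a$ [Sh1].
* **(b)** A complete manifold with bounded curvature carries a smooth proper function $\rho\ge1$ with bounded gradient and Hessian [Sh2], [T].
* **(c)** At any point of a Kähler manifold, normal coordinates can be chosen so that the derivatives of $g_{\alpha\bar\beta}$ of order at most $6$ at that point are universal polynomials in $\nabla^k\mathrm{Rm}$, $k\le4$. These are Bochner's coordinates [Bo].

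It suffices to prove $Z\ge0$ for the shifted solutions $g(t+\tau)$, $u(t+\tau)$, and then let $\tau\to0$. We therefore work in the following setting. The pair $(g,u)$ is smooth on a time interval containing $[0,T]$ in its interior. On $[0,T]$ the curvature is bounded, and by (a) so are its derivatives when $\epsilon>0$. The metrics $g(t)$ are uniformly equivalent and the complex Hessian of a function does not depend on the metric. Hence the function $\rho$ given by (b) for $g(0)$ satisfies
$$
|\nabla\rho|+|\rho_{\alpha\bar\beta}|\le C\quad\text{on }M\times[0,T]. \tag{1.3}
$$
The letter $C$ denotes constants depending only on $m$, $\epsilon$, $T$ and these bounds.

The proof rests on three lemmas. The first is Cao's inequality, written in terms of $S$. It is proved in Section 2.

**Lemma 1.1.** *For $0<t\le T$ and all $(1,0)$ vectors $V,X$,*
$$
Y(V,X):=\mathrm{Rm}(V,\bar V,X,\bar X)-2\,\mathrm{Re}\,(\nabla_XS)(V,\bar V)+(\partial_tS+S^2)(V,\bar V)\ge0,
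$$
*where $(S^2)_{\alpha\bar\beta}=g^{\gamma\bar\delta}S_{\alpha\bar\delta}S_{\gamma\bar\beta}$.*

Set
$$
W=g^{\alpha\bar\beta}f_{\bar\beta}\,\partial_\alpha,\qquad\Box=\partial_t-\Delta-W-\bar W,\qquad\mu=-t\lambda.
$$
The equation for $u$ reads $f_t=\Delta f+|\nabla f|^2+\epsilon\mathcal R$. Equivalently,
$$
P:=f_t+\frac mt=\operatorname{tr}Z+|\nabla f|^2. \tag{1.4}
$$

**Lemma 1.2.** *Suppose that $\lambda\le0$ at $(x_0,t_0)$, with $t_0>0$. Near this point there is a smooth function $\tilde\lambda\ge\lambda$ such that, at $(x_0,t_0)$,*
$$
\tilde\lambda=\lambda,\qquad\Box(t^2\tilde\lambda)\ge\mu^2 .
$$

*Proof.* Take normal coordinates for $g(t_0)$ at $x_0$ in which $Z$ is diagonal and $Z_{1\bar1}=\lambda$. Let $\tilde\lambda=Z_{1\bar1}/g_{1\bar1}$. All derivatives below are coordinate derivatives at $(x_0,t_0)$. We have
$$
\partial_t\tilde\lambda=\partial_tZ_{1\bar1}+\epsilon\lambda R_{1\bar1},\qquad
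W\tilde\lambda=WZ_{1\bar1},\qquad
\Delta\tilde\lambda=\sum_\gamma\partial_\gamma\partial_{\bar\gamma}Z_{1\bar1}+\lambda R_{1\bar1}.
$$
By (1.4),
$$
\partial_tZ_{1\bar1}=(\operatorname{tr}Z)_{1\bar1}+(|\nabla f|^2)_{1\bar1}+\partial_tS_{1\bar1}.
$$
Locally $Z$ is the complex Hessian of a function, so $\partial_1\partial_{\bar1}Z_{\gamma\bar\gamma}=\partial_\gamma\partial_{\bar\gamma}Z_{1\bar1}$. Since $R_{1\bar1\gamma\bar\gamma}\ge0$ and $Z_{\gamma\bar\gamma}\ge\lambda$,
$$
(\operatorname{tr}Z)_{1\bar1}=\sum_\gamma\left(\partial_\gamma\partial_{\bar\gamma}Z_{1\bar1}+R_{1\bar1\gamma\bar\gamma}Z_{\gamma\bar\gamma}\right)\ge\Delta\tilde\lambda .
$$
Next we differentiate $g^{\alpha\bar\beta}f_\alpha f_{\bar\beta}$ and substitute $f_{1\bar\gamma}=Z_{1\bar\gamma}-S_{1\bar\gamma}$:
$$
\begin{aligned}
(|\nabla f|^2)_{1\bar1}&=\mathrm{Rm}(\partial_1,\partial_{\bar1},W,\bar W)+2\,\mathrm{Re}\,Wf_{1\bar1}+\sum_\gamma\left(|f_{1\gamma}|^2+|f_{1\bar\gamma}|^2\right)\\
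&\ge\mathrm{Rm}(\partial_1,\partial_{\bar1},W,\bar W)+2\,\mathrm{Re}\,W\tilde\lambda-2\,\mathrm{Re}\,\nabla_WS_{1\bar1}+\lambda^2-2\lambda S_{1\bar1}+(S^2)_{1\bar1}.
\end{aligned}
$$
Adding these and using Lemma 1.1 and $\lambda\le0$, we get
$$
\Box\tilde\lambda\ge Y(\partial_1,W)+\lambda^2-\frac{2\lambda}{t}-\epsilon\lambda R_{1\bar1}\ge\lambda^2-\frac{2\lambda}t .
$$
This is the assertion. ∎

**Lemma 1.3.** *Wherever $t>0$ and $\lambda\le0$, we have $\Box(t^2P)\ge-C(1+\mu)$.*

*Proof.* Differentiating the equation for $f$ in $t$ gives, in a unitary frame,
$$
\Box f_t=\epsilon R_{\beta\bar\alpha}(f_{\alpha\bar\beta}+f_\alpha f_{\bar\beta})+\epsilon\,\partial_t\mathcal R .
$$
Here $0\le\mathrm{Ric}\le Cg$ and $tf_{\alpha\bar\beta}\ge-(\mu+C)g_{\alpha\bar\beta}$. Hence $t\,\Box f_t\ge-C(1+\mu)$. By (1.4), also $tf_t\ge-m(1+\mu)$. The lemma follows from $\Box(t^2P)=t^2\Box f_t+2tf_t+m$. ∎

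*Proof of Theorem 1.1.* For $0<\delta\le1/m$ let
$$
q=-t^2(\lambda+\delta P),\qquad\phi=(1-\delta\rho)_+^2 .
$$
The function $q$ is continuous on $M\times[0,T]$ and vanishes at $t=0$. The function $\phi$ has compact support and $\phi\le1$. Where $\phi>0$, (1.3) gives
$$
|\nabla\phi|^2\le C\delta^2\phi,\qquad-\Delta\phi\le C\delta .
$$
We claim that
$$
\phi q\le C\sqrt\delta\quad\text{on }M\times[0,T]. \tag{1.5}
$$

We may assume that the maximum of $\phi q$ is positive. It is then attained at a point $(x_0,t_0)$ with $t_0>0$, and we compute at that point. By (1.4), $P\ge m\lambda+|\nabla f|^2$, so
$$
q+\delta t^2|\nabla f|^2\le(1+m\delta)\,t\mu .
$$
Thus $\mu>0$, and each term on the left is at most $2t\mu$. In particular,
$$
q\le C\mu,\qquad q\,|\nabla f|\le C\delta^{-1/2}\mu^{3/2}. \tag{1.6}
$$

Replace $\lambda$ in the definition of $q$ by the function $\tilde\lambda$ of Lemma 1.2. This can only decrease $q$ nearby and does not change $q(x_0,t_0)$. So $\phi q$ is now smooth, and still has a maximum at $(x_0,t_0)$. There $\nabla q=-q\nabla\phi/\phi$. By Lemmas 1.2 and 1.3 and by (1.6),
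$$
\begin{aligned}
0\le\Box(\phi q)&=\phi\,\Box q-q\,\Delta\phi-2q\,\mathrm{Re}\,W\phi+2q\,\frac{|\nabla\phi|^2}{\phi}\\
&\le-\phi\mu^2+C\delta(1+\mu)+C\sqrt{\delta\phi}\;\mu^{3/2}.
\end{aligned}
$$
Multiply by $\phi$ and put $\sigma=\phi\mu$. Then
$$
\sigma^2\le C\left(\delta+\delta\sigma+\sqrt\delta\,\sigma^{3/2}\right),
$$
and Young's inequality gives $\sigma^2\le C\delta$. Since $\phi q\le C\sigma$ at the maximum point, (1.5) follows.

Now fix $(x,t)$ with $t>0$ and let $\delta\to0$ in (1.5). We obtain $-t^2\lambda(x,t)\le0$. ∎

**Remark 1.1.** For $\epsilon=0$ no curvature bound is needed. Lemma 1.1 is then just the curvature hypothesis, and $\Box f_t=0$. The cut-off uses only $|\nabla\rho|\le C$ and $\Delta\rho\le C$. If $r$ is the distance from a point, these hold for $\rho=\sqrt{1+r^2}$ in the barrier sense, by Laplacian comparison. So we also recover the estimate of [CN] on every complete Kähler manifold with nonnegative bisectional curvature.

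## §2 Cao's inequality from the scalar maximum principle

In this section we prove Lemma 1.1. Directly from the definition of $S$,
$$
\nabla S=\epsilon\nabla\mathrm{Ric},\qquad\partial_tS+S^2=\epsilon\,\partial_t\mathrm{Ric}+\epsilon^2\mathrm{Ric}^2+\frac\epsilon t\,\mathrm{Ric}. \tag{2.1}
$$
The lemma is thus immediate for $\epsilon=0$, and we assume $\epsilon>0$.

For a constant real $N\times N$ matrix $J$ and a real function $F$ on an open subset of $\mathbb C^N$, define
$$
Q_J(F)=\frac12\sum_{i,j,k,l}J^{ij}J^{kl}F_{i\bar k}F_{j\bar l}.
$$
If $H$ is the complex Hessian of $F$, then $2Q_J(F)$ is the value of the Hermitian form $H\otimes H$ on the vector $J$. Therefore
$$
Q_J(F)\ge0\quad\text{at each local minimum of }F. \tag{2.2}
$$

Holomorphic coordinates $x$ on $M$ induce coordinates $y=(x,\xi)$ on the holomorphic cotangent bundle $T^*M$. Let
$$
F(y,t)=g^{\alpha\bar\beta}(x,t)\,\xi_\alpha\bar\xi_\beta,\qquad\Omega=\begin{pmatrix}0&I\\-I&0\end{pmatrix}.
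$$

**Lemma 2.1** (cf. [O]). *In every such chart, $\partial_tF=\epsilon Q_\Omega(F)$.*

*Proof.* The complex Hessian is a tensor, and $\Omega$ is the matrix of the canonical symplectic bivector in every induced chart. So $Q_\Omega(F)$ does not depend on the chart. Written out,
$$
Q_\Omega(F)=\sum_{\alpha,\beta}\left(F_{x^\alpha\bar x^\beta}F_{\xi_\alpha\bar\xi_\beta}-F_{x^\alpha\bar\xi_\beta}F_{\xi_\alpha\bar x^\beta}\right).
$$
At the center of normal coordinates put $V^\alpha=\bar\xi_\alpha$. There
$$
F_{\xi_\alpha\bar\xi_\beta}=\delta_{\alpha\beta},\qquad F_{x^\alpha\bar\xi_\beta}=0,\qquad F_{x^\alpha\bar x^\beta}=\mathrm{Rm}(V,\bar V,\partial_\alpha,\partial_{\bar\beta}).
$$
Hence $\epsilon Q_\Omega(F)=\epsilon\,\mathrm{Ric}(V,\bar V)=\partial_tF$. ∎

Fix $c\in\mathbb C$. For $v\in\mathbb C^{2m}$ and small $z\in\mathbb C$, put $s=2\,\mathrm{Re}(cz)$ and
$$
G=e^sF(y+zv,\,e^st),\qquad L(y,v,t)=\partial_z\partial_{\bar z}G\big|_{z=0}.
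$$
Then $L$ is the Levi form of the function $(y,z)\mapsto e^sF(y,e^st)$ at $(y,0)$, evaluated on $(v,\partial_z)$. So it is a well-defined smooth function on $T^{1,0}(T^*M)\times[0,T]$.

**Lemma 2.2.** *In the coordinates $(y,v)$,*
$$
\partial_tL=\epsilon Q_J(L),\qquad J=\begin{pmatrix}0&\Omega\\\Omega&0\end{pmatrix}.
$$

*Proof.* The equation of Lemma 2.1 is quadratic with constant coefficients. It is therefore invariant under translations in $y$ and under $F\mapsto aF(\cdot,at)$ for $a>0$. Thus, for each $z$ and $v$,
$$
\partial_tG=\frac\epsilon2\sum\Omega^{ij}\Omega^{kl}G_{i\bar k}G_{j\bar l},
$$
where subscripts denote derivatives in $y$. Since $\partial_{v^i}G=zG_i$ and $\partial_{\bar v^k}G=\bar zG_{\bar k}$, at $z=0$ we have
$$
L_{y^i\bar y^k}=\partial_z\partial_{\bar z}G_{i\bar k},\qquad
L_{y^i\bar v^k}=\partial_zG_{i\bar k},\qquad
L_{v^i\bar y^k}=\partial_{\bar z}G_{i\bar k},\qquad
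L_{v^i\bar v^k}=G_{i\bar k}.
$$
Apply $\partial_z\partial_{\bar z}$ to the equation for $G$. The product rule gives
$$
\partial_tL=\frac\epsilon2\sum\Omega^{ij}\Omega^{kl}\left(L_{y^i\bar y^k}L_{v^j\bar v^l}+L_{y^i\bar v^k}L_{v^j\bar y^l}+L_{v^i\bar y^k}L_{y^j\bar v^l}+L_{v^i\bar v^k}L_{y^j\bar y^l}\right),
$$
which is $\epsilon Q_J(L)$. ∎

**Lemma 2.3.** *At the center of normal coordinates for $g(t)$, write $v=(X,\eta)$ and $V^\alpha=\bar\xi_\alpha$. Then $L=|\eta+ctS\xi|^2+K$, where*
$$
K=\mathrm{Rm}(V,\bar V,X,\bar X)+2\,\mathrm{Re}\left(\bar c\,t\,(\nabla_XS)(V,\bar V)\right)+|c|^2t^2(\partial_tS+S^2)(V,\bar V).
$$

*Proof.* Regard $\xi$ and $\eta$ as columns, and let $h$ be the matrix $e^{-s}g_{\alpha\bar\beta}(x+zX,e^st)$. Then $G=(\xi+z\eta)^*h^{-1}(\xi+z\eta)$, and $h=I$ at $z=0$. Differentiating and completing the square gives
$$
L=|\eta-h_z\xi|^2+\xi^*(h_zh_{\bar z}-h_{z\bar z})\,\xi .
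$$
The flow equation says that $\partial_s\left(e^{-s}g(e^st)\right)=-tS(e^st)$. So at $z=0$,
$$
h_z=-ctS,\qquad-h_{z\bar z}=\mathrm{Rm}(\cdot,\cdot,X,\bar X)+t\left(\bar c\,\nabla_XS+c\,\nabla_{\bar X}S\right)+|c|^2t^2\,\partial_tS .
$$
Substituting these proves the formula. ∎

By (2.1), the tensors $tS$, $t\nabla S$ and $t^2(\partial_tS+S^2)$ are smooth and bounded on $M\times[0,T]$. The last two vanish at $t=0$, so $K\ge0$ at $t=0$.

*Proof of Lemma 1.1.* For $c=-1/t$ we have $K=Y(V,X)$. So it is enough to show that $K\ge0$ for all $\xi$, $X$ and $c$. For $A,\delta>0$ let
$$
E=\delta e^{At}\rho(x)\,|\xi|^2\left(|X|^2+|c|^2\right),
$$
with norms taken in $g(t)$. We claim that if $A$ is large, independently of $\delta$, then $K+E>0$ whenever $|\xi|=1$ and $|X|^2+|c|^2=1$. Letting $\delta\to0$ and using homogeneity then completes the proof.

Suppose that the claim fails. On these unit vectors $K$ is bounded, and $K+E>0$ at $t=0$. Since $\rho$ is proper, there is a first time $t_0>0$ at which $K+E=0$ for some unit data $(x_0,\xi,X,c)$. By homogeneity, $K+E\ge0$ everywhere for $t\le t_0$.

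Keep this $c$ fixed. Take the coordinates (c) for $g(t_0)$ at $x_0$, and set $\eta=-ct_0S\xi$. By Lemma 2.3, $L+E\ge0$ for $t\le t_0$, with equality at the point $(x_0,\xi,X,\eta,t_0)$. At this point, by (2.2),
$$
\partial_t(L+E)\le0,\qquad Q_J(L+E)\ge0. \tag{2.3}
$$

At the same point $\xi$, $X$, $\eta$ and $c$ are bounded, and $0<E=-K\le C$. The complex Hessian of $L$ in $(y,v)$ involves at most four derivatives of $g$, at most two of them in time. The equation $\partial_tg=\epsilon\,\partial\bar\partial\log\det g$ converts each time derivative into two space derivatives. So (c) bounds this Hessian. Together with (1.3) and $\rho\ge1$, we obtain
$$
|\partial\bar\partial L|\le C,\qquad|\partial\bar\partial E|\le CE,\qquad\partial_tE\ge(A-C)E,
$$
with $C$ independent of $A$ and $\delta$.

Since $Q_J$ is a fixed quadratic form in the Hessian and $E\le C$, it follows that $Q_J(L)\ge Q_J(L+E)-CE$. Now Lemma 2.2 and (2.3) give
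$$
0\ge\partial_t(L+E)=\epsilon Q_J(L)+\partial_tE\ge(A-C)E .
$$
This is impossible when $A>C$. ∎

**Remark 2.1.** In this section the sign of the curvature was used only at $t=0$. For compact $M$, the case $c=0$ is therefore the theorem of Bando [B] and Mok [M] that the flow preserves nonnegative bisectional curvature.
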